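\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\renewcommand{\L}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Sp}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{A short derivation of the dg Lie model for\\ relative homotopy automorphisms}
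\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Berglund and Saleh's theorem that relative derivations form a dg Lie model for the universal cover of $B\aut_A(X)$. We deduce it from Quillen's equivalence, without using any previously known model for a mapping space or a classifying space.
\end{abstract}

\section{Introduction}
For a cofibration $A\subset X$, let $\aut_A(X)$ be the monoid of self-equivalences of $X$ that fix $A$ pointwise. A map $B\to B\aut_A(X)$ amounts to a fibration over $B$ with fiber $X$ in which $A$ is carried along trivially. Rational models for this classifying space are used in the study of automorphisms of manifolds, where $A$ is the boundary of $X$ (see \cite{BM,BSt}).

Our purpose is to give a short proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{BS}}]\label{mainThm}
Suppose that $A\subset X$ is a cofibration between simply connected spaces, each homotopy equivalent to a finite CW-complex, and that it is modelled by a cofibration of dg Lie algebras $i\colon L_A\to L_X$. Then
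$$\g=\Der(L_X\|L_A)\la1\ra,$$
the positive truncation of the dg Lie algebra of derivations of $L_X$ that are zero on $L_A$, is a Lie model for the universal cover of $B\aut_A(X)$.
\end{thm}

The statement is due to Berglund and Madsen \cite[Theorem 3.4]{BM} and the first proof to Berglund and Saleh \cite{BS}. Both papers also take $L_A$ to be cofibrant, which we will not need. The proof in \cite{BS} starts from the case $A=*$, a theorem of Schlessinger--Stasheff \cite{SS} and Tanr\'e \cite{Tan}. It combines this with an equivariant Lie model for $\map_*(A,X)$ and a Lie model for Borel constructions \cite{Ber}, and then compares the resulting twisted semidirect product with $\g$. F\'elix, Fuentes and Murillo \cite{FFM23} proved a more general theorem, for nilpotent spaces, using complete dg Lie algebras and convolution models for relative mapping spaces.

The proof below uses none of these models, and in particular it does not assume the case $A=*$. It needs no Chevalley--Eilenberg complexes, exponential groups or twisted differentials. Apart from general homotopy theory, its inputs are Quillen's equivalence \cite{Qui}, read as an equivalence of $\infty$-categories, and the fact that rationalization commutes with forming mapping spaces out of finite complexes.

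The idea that derivations classify fibrations of dg Lie algebras comes from \cite{SS,Tan}, and \cite{BM} proposes to apply it in the relative case. Our proof is a short way of carrying out that proposal. The technique of moving derivations along acyclic fibrations and cofibrations is familiar from Hinich's treatment of the tangent Lie algebra \cite[\S8]{Hin97}. Lemmas \ref{Lemma:Rat}, \ref{Lemma:Proper} and \ref{Lemma:Der} are standard, and we include their proofs.

\subsection{Standing assumptions and notation}
\begin{itemize}
\item We write $\Sp$ and $\Sp_*$ for the $\infty$-categories of spaces and of pointed spaces. Pushouts, pullbacks and fibers of spaces are meant in the homotopy sense, and $[-,-]_*$ denotes pointed homotopy classes. We fix a basepoint in $A$.

\item We work in Quillen's model category of dg Lie algebras over $\Q$ concentrated in positive homological degrees. Its weak equivalences are the quasi-isomorphisms, and all objects are fibrant. Its cofibrations are the \emph{free maps}, those whose underlying map of graded Lie algebras is an inclusion $N\to N*\L(V)$ into a free product with a free Lie algebra. Every map factors as a free map followed by a surjective quasi-isomorphism. For all this see \cite[\S II.5]{Qui}.

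\item We write $\L(x_n)$ for the free Lie algebra on one generator of degree $n\geq1$, with zero differential. A map $\L(x_n)\to K$ is the same as an $n$-cycle of $K$.

\item Let $R$ be the realization functor from dg Lie algebras to pointed spaces. One may take either Quillen's functor or the Maurer--Cartan realization $\MC_\bullet$ used in \cite{BS}, since they agree up to natural equivalence \cite{FFM22}. We use only the properties listed in Theorem \ref{Thm:Quillen}. A dg Lie algebra \emph{models} a simply connected space if its realization is equivalent to the rationalization of that space, and likewise for maps. Thus we identify $R(i)$ with $A_\Q\to X_\Q$.

\item For a map $f\colon M\to K$ of dg Lie algebras under $L_A$, let $\Der_f(M,K\|L_A)$ be the $\mathbb Z$-graded chain complex of linear maps $\theta\colon M\to K$ that vanish on the image of $L_A$ and satisfy
$$\theta[a,b]=[\theta a,fb]+(-1)^{|\theta||a|}[fa,\theta b].$$
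Its differential is $D\theta=d\theta-(-1)^{|\theta|}\theta d$. For $f=\id_K$ we write $\Der(K\|L_A)$, which is a Lie algebra under the commutator. The truncation $\la1\ra$ consists of all elements of degree $>1$ and the cycles of degree $1$.
\end{itemize}

\subsection{Strategy for the proof}
In Section \ref{Sec:Fib} we recall which fibrations $B\aut_A(X)$ classifies. They all have a section, because $A$ has a basepoint. Quillen's equivalence therefore turns them into ordinary semidirect products $\h\ltimes K$, where $\h$ models the base and $K$ is some dg Lie algebra quasi-isomorphic to $L_X$. This translation is made in Section \ref{Sec:Act}.

In particular, the action of $\g$ on $L_X$ is classified by a map $R\g\to B\aut_{A_\Q}(X_\Q)$. To see that this map is a universal cover, it suffices to test it on spheres. Over a sphere an action is a single derivation of $K$, and in Section \ref{Sec:Der} we move this derivation to $L_X$ by hand.

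\section{The Classification of Relative Fibrations}\label{Sec:Fib}
A \emph{factorization} of a map $u\colon P\to B$ in a category or $\infty$-category $\mathcal C$ is an object of $(\mathcal C_{/B})_{u/}$, that is, a diagram $P\to E\to B$ with composite $u$. The next definition and proposition apply to any cofibration $A\subset X$ of spaces of CW homotopy type.

\begin{dfn}
For a pointed connected space $B$, put $P_B=X\cup_A(A\times B)$. Let $P_B\to B$ be constant on $X$ and the projection on $A\times B$. An \emph{$(X,A)$-fibration} over $B$ is a factorization $P_B\to E\to B$ in $\Sp$ such that the induced map from $X$ to the fiber $E_*$ over the basepoint is an equivalence.
\end{dfn}

The following is the pointed form of the usual classification theorem (compare \cite[Appendix B]{HL}).

\begin{prop}\label{Prop:Class}
Equivalence classes of $(X,A)$-fibrations over $B$ correspond bijectively to $[B,B\aut_A(X)]_*$. Pullback along a pointed map corresponds to precomposition.
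\end{prop}

\begin{proof}
Taking fibers defines an equivalence $\Sp_{/B}\simeq\Fun(B,\Sp)$ that turns pullback into precomposition \cite[\S2.2.1]{Lur}. It takes $A\times B$ to the constant functor at $A$. A map $P_B\to E$ over $B$ consists of a map $A\times B\to E$ over $B$ and a map $X\to E_*$ under $A$. Hence an $(X,A)$-fibration is the same as a functor $F\colon B\to\Sp_{A/}$ together with an equivalence $X\simeq F(*)$. As $B$ is a connected $\infty$-groupoid, such data form a pointed map from $B$ to the $\infty$-groupoid of objects of $\Sp_{A/}$ equivalent to $X$. That $\infty$-groupoid is $B\aut_A(X)$.
\end{proof}

The finiteness of $A$ and $X$ is used only in the next lemma (compare \cite[Lemma 3.1]{Ber}).

\begin{lemma}\label{Lemma:Rat}
For $A\subset X$ as in Theorem \ref{mainThm}, the universal cover of $B\aut_{A_\Q}(X_\Q)$ is the rationalization of the universal cover of $B\aut_A(X)$.
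\end{lemma}

\begin{proof}
The rationalization functor induces a map $B\aut_A(X)\to B\aut_{A_\Q}(X_\Q)$. We must show that
$$\map_A(X,X)\to\map_{A_\Q}(X_\Q,X_\Q)\simeq\map_A(X,X_\Q)$$
rationalizes $\pi_k$, based at the identity, for all $k\geq1$. If $W$ is a finite connected complex, then the components of $\map_*(W,X)$ are nilpotent, and $\map_*(W,X)\to\map_*(W,X_\Q)$ rationalizes each of them \cite[Theorems II.2.5 and II.3.11]{HMR}. Rationalization of nilpotent groups is exact. The claim thus follows from the five lemma, applied to the long exact sequences of the fibrations
$$\map_A(X,Y)\to\map_*(X,Y)\to\map_*(A,Y)$$
for $Y=X$ and $Y=X_\Q$.
\end{proof}

\section{Rational Homotopy of Relative Fibrations}\label{Sec:Act}

\subsection{Preliminaries: Quillen's equivalence and factorizations}
Let $\Sp_\Q\subset\Sp_*$ be the full subcategory of simply connected rational spaces. It is closed under finite products and, by the van Kampen and Mayer--Vietoris theorems, under pushouts.

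\begin{thm}[{\cite{Qui}}]\label{Thm:Quillen}
The functor $R$ induces an equivalence from the $\infty$-category of dg Lie algebras with the quasi-isomorphisms inverted to $\Sp_\Q$. Moreover $R\L(x_n)\simeq S^{n+1}_\Q$, and realizing maps $\L(x_n)\to K$ gives a natural isomorphism $H_n(K)\cong\pi_{n+1}(RK)$.
\end{thm}

Quillen formulates his result for homotopy categories. His proof is a chain of Quillen equivalences, and these induce equivalences of $\infty$-categories (see \cite{Hin16}). We also need a general fact about model categories.

\begin{prop}[{\cite{Cis,Rez}}]\label{Prop:Slice}
Let $u\colon P\to B$ be a map with fibrant target in a left proper model category. Then factorizations of $u$ up to zig-zags of weak equivalences correspond bijectively to equivalence classes of factorizations of $u$ in the associated $\infty$-category.
\end{prop}

Indeed, localization commutes with slicing over a fibrant object and, dually, under a cofibrant object \cite[Corollary 7.6.13]{Cis}. Left properness allows one to replace $P$ by a cofibrant object \cite[Proposition 2.7 and Remark 2.8]{Rez}.

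\begin{lemma}\label{Lemma:Proper}
The model category of dg Lie algebras is left proper: the pushout $N*\L(V)\to N'*\L(V)$ of a quasi-isomorphism $N\to N'$ along a free map is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The universal enveloping algebra functor $U$ preserves and reflects quasi-isomorphisms, since $UN$ is naturally isomorphic as a chain complex to the symmetric algebra on $N$ \cite[Appendix B, Theorem 2.3]{Qui}. Filter
$$U(N*\L(V))=\bigoplus_{r\geq0}UN\ot(V\ot UN)^{\ot r}$$
by the sum of the degrees of the letters from $V$, and do the same for $N'$. These filtrations are finite in each degree. Replacing a letter $v$ by $dv$ lowers the filtration, so only the differential of $UN$ survives in the associated graded complex. The K\"unneth theorem finishes the proof.
\end{proof}

\subsection{Fibrations and Actions}
\begin{dfn}
Let $\h$ be a dg Lie algebra. A \emph{relative action} of $\h$ is a triple $(K,j,\alpha)$, where $j\colon L_X\to K$ is a quasi-isomorphism and $\alpha\colon\h\to\Der(K\|L_A)\la1\ra$ is a map of dg Lie algebras. A morphism $(K,j,\alpha)\to(K',j',\alpha')$ is an $\h$-equivariant map of dg Lie algebras $f\colon K\to K'$ with $fj=j'$. Let $\Act(\h)$ be the set of classes $[K,j,\alpha]$ of relative actions up to zig-zags of morphisms. Precomposing $\alpha$ makes $\Act$ a contravariant functor.
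\end{dfn}

\begin{prop}\label{Prop:Act}
There is a bijection, natural in $\h$,
$$\Act(\h)\cong[R\h,B\aut_{A_\Q}(X_\Q)]_*.$$
\end{prop}

\begin{proof}
Put $B=R\h$. By Proposition \ref{Prop:Class}, we have to identify $\Act(\h)$ with the set of equivalence classes of $(X_\Q,A_\Q)$-fibrations over $B$. Form the pushout
$$P_\h=L_X*_{L_A}(L_A\times\h),$$
and map it to $\h$ by zero on $L_X$ and by the projection on $L_A\times\h$. The product is a homotopy product because all objects are fibrant. The pushout is a homotopy pushout by Lemma \ref{Lemma:Proper}, because $i$ is a cofibration. So $P_\h\to\h$ realizes to $P_B=X_\Q\cup_{A_\Q}(A_\Q\times B)\to B$. By Theorem \ref{Thm:Quillen} and Proposition \ref{Prop:Slice}, realization gives a bijection from classes of factorizations of $P_\h\to\h$ to classes of factorizations $P_B\to E\to B$ with $E\in\Sp_\Q$. We now describe the two sides.

A factorization of $P_\h\to\h$ consists of a map $p\colon M\to\h$, a section $s$ of $p$, and a map $j\colon L_X\to K=\ker p$ with $[s(\h),j(L_A)]=0$. In other words $M=\h\ltimes K$, for an action of $\h$ on $K$ by derivations that vanish on $j(L_A)$. The kernel of $H_*(M)\to H_*(\h)$ is $H_*(K)$. Hence relative actions are exactly the factorizations for which
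\begin{equation}\label{Eq:Alg}
0\to H_*(L_X)\to H_*(M)\to H_*(\h)\to0
\end{equation}
is exact. This condition is invariant under weak equivalences of factorizations, and the weak equivalences between factorizations that satisfy it are exactly the morphisms of relative actions.

In a factorization $P_B\to E\to B$, the map $E\to B$ has the section $\{*\}\times B\to P_B\to E$. Its long exact homotopy sequence therefore breaks into split short exact sequences. Hence the factorization is an $(X_\Q,A_\Q)$-fibration if and only if $E\in\Sp_\Q$ and
\begin{equation}\label{Eq:Top}
0\to\pi_*(X_\Q)\to\pi_*(E)\to\pi_*(B)\to0
\end{equation}
is exact. Realization identifies \eqref{Eq:Alg} with \eqref{Eq:Top}, which gives the bijection.

For naturality, a map $\h'\to\h$ and a relative action of $\h$ give a commutative diagram
$$\xymatrix{P_{\h'}\ar[r]\ar[d]&\h'\ltimes K\ar[r]\ar[d]&\h'\ar[d]\\
P_\h\ar[r]&\h\ltimes K\ar[r]&\h.}$$
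After realization, the right square induces the identity of $X_\Q$ on fibers, so it is a pullback. Thus the top row realizes to the pullback of the $(X_\Q,A_\Q)$-fibration given by the bottom row.
\end{proof}

\section{Modelling Fibrations over Spheres with Derivations}\label{Sec:Der}

\begin{lemma}\label{Lemma:Der}
Let $L_A\to M$ be a free map, $f\colon M\to K$ a map, and $q\colon K\to K'$ a quasi-isomorphism of dg Lie algebras. Then
$$q_*\colon\Der_f(M,K\|L_A)\to\Der_{qf}(M,K'\|L_A)$$
is a quasi-isomorphism. If $q$ is surjective, then $q_*$ is surjective on cycles.
\end{lemma}

\begin{proof}
Write $M=L_A*\L(V)$, so that $\Der_f(M,K\|L_A)=\Hom(V,K)$ as a graded vector space. Put $M_k=L_A*\L(V_{\leq k})$. For degree reasons $d(V_k)\subset M_{k-1}$. Hence $\Der_f(M,K\|L_A)$ is the limit of the tower of surjections
$$\Der_f(M_k,K\|L_A)\to\Der_f(M_{k-1},K\|L_A),$$
whose kernels are the complexes $\Hom(V_k,K)$ with the differential induced by that of $K$. The map $q$ induces quasi-isomorphisms on these kernels. It therefore does so on each stage of the tower, and on the limit by the Milnor exact sequence \cite[Theorem 3.5.8]{Wei}. If $q$ is surjective then so is $q_*$, and a surjective quasi-isomorphism is surjective on cycles.
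\end{proof}

A relative action of $\L(x_n)$ is just a triple $(K,j,\varphi)$ in which $\varphi$ is an $n$-cycle of $\Der(K\|L_A)$. Equivariance of a map $f$ then means $f\varphi=\varphi'f$.

\begin{prop}\label{Prop:Sphere}
For every $n\geq1$, there is a bijection
$$H_n(\g)\to\Act(\L(x_n)),\qquad[\theta]\mapsto[L_X,\id,\theta].$$
\end{prop}

\begin{proof}
\emph{The map is well defined.} More generally, for fixed $K$ and $j$,
\begin{equation}\label{Eq:Homologous}
[K,j,\varphi]\text{ depends only on the homology class of }\varphi.
\end{equation}
Indeed, let $\mathfrak k=\Der(K\|L_A)\la1\ra$. Then $[K,j,\varphi]$ is the pullback of $[K,j,\id]\in\Act(\mathfrak k)$ along $\varphi\colon\L(x_n)\to\mathfrak k$. Homologous cycles have homotopic realizations by Theorem \ref{Thm:Quillen}, so \eqref{Eq:Homologous} follows from Proposition \ref{Prop:Act}.

\emph{The map is injective.} For any $(K,j,\varphi)$, Lemma \ref{Lemma:Der} gives an isomorphism
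$$j_*\colon H_n(\g)\xrightarrow{\ \cong\ }H_n(\Der_j(L_X,K\|L_A)).$$
Define $\delta(K,j,\varphi)=j_*^{-1}[\varphi j]$. If $f\colon(K,j,\varphi)\to(K',j',\varphi')$ is a morphism, then $f_*j_*=j'_*$ and $f_*[\varphi j]=[\varphi'j']$. So $\delta$ is well defined on $\Act(\L(x_n))$, and $\delta(L_X,\id,\theta)=[\theta]$.

\emph{The map is surjective.} Given $(K,j,\varphi)$, factor $j$ as a free map $j'\colon L_X\to K'$ followed by a surjective quasi-isomorphism $q\colon K'\to K$. By Lemma \ref{Lemma:Der}, the cycle $\varphi q\in\Der_q(K',K\|L_A)$ equals $q\varphi'$ for some cycle $\varphi'\in\Der(K'\|L_A)$. Then $q$ is a morphism $(K',j',\varphi')\to(K,j,\varphi)$. We may therefore assume that $j$ is free, say $K=L_X*\L(W)$.

Choose a cycle $\theta$ that represents $\delta(K,j,\varphi)$. Then $\varphi j-j\theta=D\sigma$ for some $\sigma\in\Der_j(L_X,K\|L_A)$. Extend $\sigma$ to a derivation $\tilde\sigma$ of $K$ by setting $\tilde\sigma(W)=0$. Now $(\varphi-D\tilde\sigma)j=j\theta$, so $j$ is a morphism from $(L_X,\id,\theta)$ to $(K,j,\varphi-D\tilde\sigma)$. By \eqref{Eq:Homologous},
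\[
[L_X,\id,\theta]=[K,j,\varphi-D\tilde\sigma]=[K,j,\varphi].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Proposition \ref{Prop:Act}, the class $[L_X,\id,\id]\in\Act(\g)$ corresponds to a pointed map
$$c\colon R\g\to B\aut_{A_\Q}(X_\Q).$$
For an $n$-cycle $\theta\colon\L(x_n)\to\g$, naturality shows that $c\circ R\theta$ corresponds to $[L_X,\id,\theta]$. So Proposition \ref{Prop:Sphere} says that
$$c_*\colon[S^{n+1}_\Q,R\g]_*\to[S^{n+1}_\Q,B\aut_{A_\Q}(X_\Q)]_*$$
is bijective for all $n\geq1$. The space $R\g$ is simply connected and rational, and the universal cover of $B\aut_{A_\Q}(X_\Q)$ is rational by Lemma \ref{Lemma:Rat}. Hence this bijection is $\pi_{n+1}(c)$, and $c$ lifts to a weak equivalence from $R\g$ to that universal cover. By Lemma \ref{Lemma:Rat} again, $R\g$ is the rationalization of the universal cover of $B\aut_A(X)$.
\end{proof}

\section{Examples}
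\begin{exmp}
Take $A=*$ and $L_A=0$. For a cofibrant model $L_X$, we find that $\Der(L_X)\la1\ra$ models the universal cover of $B\aut_*(X)$. This is the theorem of \cite{SS,Tan} from which \cite{BS} starts. The construction of $c$ also shows, for any $A$, that the universal fibration restricted to the universal cover is modelled by $\g\ltimes L_X\to\g$, in agreement with \cite{FFM23}.
\end{exmp}

\begin{exmp}
It can be convenient that $L_A$ need not be cofibrant. Let $A$ be a simply connected finite complex that is coformal, so that $L_A=\pi_*(\Omega A)\ot\Q$ with zero differential is a model for it. Let $X=A\vee S^{n_1}\vee\dots\vee S^{n_r}$ with all $n_k\geq2$. The inclusion is modelled by the free map
$$L_A\to L_A*\L(v_1,\dots,v_r),\qquad|v_k|=n_k-1,\quad d=0.$$
Then $\g$ has zero differential, and so the universal cover of $B\aut_A(X)$ is coformal. The hypothesis that $i$ is a cofibration, on the other hand, cannot be dropped, as the last example of \cite{BS} shows.
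\end{exmp}

\begin{thebibliography}{HMR75}

\bibitem[Ber20]{Ber} A.~Berglund, \emph{Rational models for automorphisms of fiber bundles}, Doc. Math. \textbf{25} (2020), 239--265; numbering as in arXiv:1703.03747.

\bibitem[BM20]{BM} A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem[BS19]{BS} A.~Berglund and B.~Saleh, \emph{A dg Lie model for relative homotopy automorphisms}, arXiv:1905.01236 (2019).

\bibitem[BSt25]{BSt} A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865 (2025).

\bibitem[Cis19]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics 180, Cambridge University Press, 2019.

\bibitem[FFM22]{FFM22} Y.~F\'elix, M.~Fuentes and A.~Murillo, \emph{All known realizations of complete Lie algebras coincide}, arXiv:2207.10886 (2022).

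\bibitem[FFM23]{FFM23} Y.~F\'elix, M.~Fuentes and A.~Murillo, \emph{Rational homotopy type of relative universal fibrations}, arXiv:2311.14132 (2023).

\bibitem[Hin97]{Hin97} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[Hin16]{Hin16} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem[HL15]{HL} R.~Hepworth and A.~Lahtinen, \emph{On string topology of classifying spaces}, Adv. Math. \textbf{281} (2015), 394--507.

\bibitem[HMR75]{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies 15, North-Holland, 1975.

\bibitem[Lur09]{Lur} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Qui69]{Qui} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

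\bibitem[Rez02]{Rez} C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002), 65--94; numbering as in arXiv:math/0003065.

\bibitem[SS12]{SS} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647 (2012).

\bibitem[Tan83]{Tan} D.~Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Mathematics 1025, Springer, 1983.

\bibitem[Wei94]{Wei} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
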